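\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Tr{\mathrm{Tr}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\ad{a^\dagger}

\begin{document}

\centerline{\LARGE \bf Five-brane Giant Gravitons from Rectangular Matrices}
\vspace{1.2cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vspace{.4cm}

\noindent
The known Matrix models in which the 5-sphere giant graviton of the M-theory pp-wave is a classical solution describe either its overall radius or its lowest harmonics. We construct a polynomial Matrix model, defined for every light-cone momentum $N/R$, in which the five-brane arises from a quintic product of rectangular matrices. Arbitrary collections of concentric fuzzy 5-spheres are exact, isolated vacua, and we diagonalize all their fluctuations at finite $N$. For one sphere we obtain exactly the frequencies of the scalar modes of the M5-brane that are invariant along the Hopf fibre, up to angular momentum of order $\sqrt N$. We then show that at large $N$ the model reproduces the non-linear potential energy of every smooth star-shaped five-brane with this invariance. Finally, we identify the case $N=1$ with the invariant sector of the recently proposed massive $\mathcal A_6$ model.

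\section{Introduction}

Three lines of work describe the spherical M5-brane of the maximally supersymmetric pp-wave in terms of matrices. The first stays within the BMN Matrix model \cite{BMN}, which regularizes the light-cone membrane \cite{DSV}. There the five-brane is a strongly coupled quantum state and not a classical solution. Its protected excitations match the five-brane spectrum \cite{MSV}, and the radii of concentric five-branes follow from localization at large $N$ and strong coupling \cite{AIST}.

The second line modifies the model so that a fuzzy 5-sphere solves the classical equations \cite{Nastase,LR} (see also the remarks in \cite{SJ}). Lozano and Rodr\'{\i}guez-G\'omez \cite{LR,LR3} obtained a coupling to the 6-form potential from the action for coincident gravitons. It supports a circle bundle over a fuzzy $CP^2$ \cite{JLR} whose radius is correct at large $N$. In that construction the radius is a single Abelian variable, $N$ is a triangular number, and the $CP^2$ algebra is assumed in deriving the Hamiltonian. The comparison with the M5-brane therefore involves only the family of round spheres.

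The third line is the $\mathcal A_6$ model of Artime, Blumenhagen and Raml \cite{ABR}, whose pp-wave deformation was constructed by Montella \cite{Montella}. It is maximally supersymmetric and has the giant graviton as a classical vacuum, but it retains only the lowest harmonics of one five-brane. It has no parameter $N$, and \cite{ABR} asks whether it belongs to a larger family, as the BLG model does to the ABJM theories.

In this note we keep the Hopf fibre as an isometric direction, as in \cite{LR,LR3}, and construct a model with three properties.
\begin{itemize}
\item[(i)] Any collection of concentric fuzzy 5-spheres is an exact vacuum, isolated up to gauge transformations. Such vacua exist for every $N$, and no algebra is imposed on the matrices.
\item[(ii)] The whole spectrum around each of them is given in closed form at finite $N$, in equation (\ref{spectrum}). For one sphere it contains the invariant scalar modes of the M5-brane up to a cutoff of order $\sqrt N$, with no correction to their frequencies. All other frequencies are at least $\mu\sqrt N/6$.
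\item[(iii)] Every smooth invariant star-shaped five-brane in $\R^6$, with any smooth positive invariant momentum density, is a limit of matrix configurations. Their potential energy equals that of the M5-brane up to $O(N^{-1/2})$.
\end{itemize}
Thus the agreement found in \cite{LR,LR3} for one radial variable is extended to two arbitrary functions on $CP^2$, and the invariant sector of \cite{Montella} is extended to all $N$. To our knowledge no earlier Matrix model with classical five-branes has property (ii) or (iii). Our analysis is classical and omits the worldvolume two-form.

The use of rectangular oscillator matrices comes from the vacua of the mass-deformed ABJM theory \cite{GRVV}, whose Hopf structure and fluctuations were studied in \cite{NPR}. Their three-oscillator version is familiar from line bundles on the fuzzy $CP^2$ \cite{GS} and from quiver theories \cite{FO}. For general shapes we use Toeplitz quantization with vector bundles \cite{MM}, developed as a matrix regularization in \cite{AIK}. What we add is the quintic potential and its properties (i)--(iii).

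Section 2 recalls the light-cone five-brane. In section 3 we define the model (subsection 3.1), construct its vacua (3.2), compute their spectrum (3.3) and treat general shapes (3.4). Subsection 3.5 compares it with the $\mathcal A_6$ model and lists its limitations.

\section{The action for the light-cone M5-brane}

We write the background as
\begin{equation}
ds^2=-2dx^+dx^--\Bigl[\frac{\mu^2}{9}x^2+\frac{\mu^2}{36}|z|^2\Bigr](dx^+)^2+dx^2+|dz|^2,\qquad F_{123+}=\mu ,
\end{equation}
with $x\in\R^3$, $z\in\C^3=\R^6$ and $p^+=N/R$. With the two-form switched off, the light-cone Lagrangian of the five-brane is \cite{MSV,AIST}
\begin{equation}
\label{LM5}
L=\int d\sigma\Bigl[\frac{p^+}{2}\Bigl(|D_tx|^2+|D_tz|^2-\frac{\mu^2}{9}x^2-\frac{\mu^2}{36}|z|^2\Bigr)-\frac{T_5^2\cJ^2}{2p^+}\Bigr]+\mu T_5\,{\rm Vol}.
\end{equation}
Here $d\sigma$ is a volume form of total mass one, so that $p^+d\sigma$ is the momentum density, and $D_t$ is covariant under the diffeomorphisms that preserve it. The induced volume element is $\cJ d\sigma$. The last term is the coupling to the 6-form, with Vol the volume enclosed in $\R^6$.

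At $x=0$, let $\nu$ be the outward unit normal. Since ${\rm Vol}=\frac16\int d\sigma\,\cJ\,z\cdot\nu$, the potential is
\begin{equation}
\label{UM5}
U_{\rm M5}=\frac{p^+}{2}\int d\sigma\,\Bigl|\frac{T_5}{p^+}\cJ\nu-\frac{\mu}{6}z\Bigr|^2 .
\end{equation}
The vector $\cJ\nu$ is the dual of the Nambu five-bracket of the coordinates. A uniform round sphere has $\cJ=\pi^3r^5$, and its energy vanishes for
\begin{equation}
\label{rM5}
r^4=\frac{\mu p^+}{6\pi^3T_5}.
\end{equation}

To find the frequencies, take $\delta z=r(\phi\,e+\nabla\psi)$, where $e\in S^5$ and $\phi,\psi$ are harmonics of degree $l$. The vector inside the modulus in (\ref{UM5}) changes by $\frac{\mu r}{6}[(4\phi+\nabla^2\psi)e-\nabla\phi]$. The map $(\phi,\psi)\mapsto(4\phi-l(l+4)\psi,-\phi)$ has eigenvalues $l+4$ and $-l$. A small $x$ multiplies $\cJ^2$ by $1+|\nabla x|^2/r^2$. Writing frequencies as $\mu\lambda/6$, we recover the scalar spectrum of \cite{MSV}:
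\begin{equation}
\label{specM5}
\lambda_+=l+4\quad(l\ge0),\qquad \lambda_-=l\quad(l\ge1),\qquad \lambda_X=l+2\quad(l\ge0).
\end{equation}

We call a configuration {\it invariant} if the rotation $z\to e^{i\chi}z$ is undone by a shift along the Hopf fibre of the worldvolume. The invariant harmonics have $l=2k$ and form the representation $(k,k)$ of $SU(3)$. There are no invariant fermions, because $\chi=2\pi$ acts on spinors as $-1$.

\section{A pp-wave Matrix model from rectangular matrices}

\subsection{The Matrix model with a quintic bracket}

The fields are three Hermitian matrices $X^i$ on $\cV=\C^N$ and three complex matrices $Z^\alpha:\cV\to\cW=\C^{3N}$, with adjoints $\bar Z_\alpha$. The gauge group is $U(N)\times U(3N)$. Up to the second factor, the information in $Z$ is the arbitrary non-negative $3N\times3N$ matrix
\begin{equation}
\Phi_{\alpha\beta}=\bar Z_\alpha Z^\beta .
\end{equation}
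Its singlet $\Phi_{\alpha\alpha}$ is the squared radius, which is now non-Abelian. Its octet replaces the $CP^2$ coordinates of \cite{LR}.

We define the quintic bracket
\begin{equation}
\label{bracket}
B_{\rho\tau}=\epsilon_{\alpha\beta\gamma}Z^\alpha\bar Z_\rho Z^\beta\bar Z_\tau Z^\gamma=\epsilon_{\rho\tau\eta}F^\eta+G_{\rho\tau},
\end{equation}
where $G$ is the symmetric part, and
\begin{equation}
F^\eta=Z^\alpha\Psi_{\eta\alpha},\qquad
\Psi_{\eta\alpha}=\tfrac12\epsilon_{\eta\rho\tau}\epsilon_{\alpha\beta\gamma}\Phi_{\rho\beta}\Phi_{\tau\gamma}.
\end{equation}
Let $\|A\|^2=\Tr A^\dagger A$, summed over free indices. The model is
\begin{align}
L&=\frac{1}{2R}\bigl(\|D_tX\|^2+\|D_tZ\|^2\bigr)-U,\nonumber\\
2R\,U&=\Bigl\|\frac\mu3X^i+ig_2\epsilon_{ijk}X^jX^k\Bigr\|^2+\Bigl\|g_5F^\alpha-\frac\mu6Z^\alpha\Bigr\|^2
+\frac{g_5^2}{2}\|G\|^2+8g_5^2\bigl\|[\Psi_{\alpha\beta},X^i]\bigr\|^2,
\label{model}
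\end{align}
with $g_2=2\pi T_2R$ and $g_5=2\pi^3T_5R$. It has $SO(3)\times U(3)$ symmetry, and its couplings do not depend on $N$.

The first term of $U$ is the $\R^3$ part of the BMN potential. The second will turn out to regularize (\ref{UM5}). The third makes heavy the matrix modes that have no counterpart in (\ref{specM5}). The fourth supplies the gradient energy of $x^i$, and its coefficient is chosen to match (\ref{LM5}) on round spheres of any radius.

The coupling to the 6-form is the cross term
\begin{equation}
\label{six}
U_6=-\frac{\pi^3}{3}\mu T_5\,\Tr\,\bar Z_\eta F^\eta
=-\frac{\pi^3}{6}\mu T_5\,\epsilon_{\eta\rho\tau}\epsilon_{\alpha\beta\gamma}\Tr\,\Phi_{\eta\alpha}\Phi_{\rho\beta}\Phi_{\tau\gamma}.
\end{equation}
The trace is real, since conjugation reverses the order of the indices in both epsilon symbols. By cyclicity, $F^\eta-Z^\eta$ is the derivative with respect to $\bar Z_\eta$ of the real function
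\begin{equation}
\label{W}
W=\tfrac13\Tr\,\bar Z_\eta F^\eta-\Tr\,\bar Z_\eta Z^\eta .
\end{equation}

\subsection{The fuzzy 5-sphere vacua}

Take three oscillators, $[a_\alpha,\ad_\beta]=\delta_{\alpha\beta}$, with $\hat n=\ad_\alpha a_\alpha$. Let $\cF_n$ be the level $\hat n=n$ of their Fock space, of dimension $d_n=(n+1)(n+2)/2$. Since the creation operators commute,
\begin{equation}
\label{key}
\epsilon_{\alpha\beta\gamma}\,\ad_\beta a_\tau\ad_\gamma=\epsilon_{\alpha\beta\tau}\,\ad_\beta .
\end{equation}
Consider the ansatz $Z^\alpha=c\,\ad_\alpha:\cF_n\to\cF_{n+1}$, with $c$ real. Using (\ref{key}) twice gives $B_{\rho\tau}=c^4\epsilon_{\rho\tau\alpha}Z^\alpha$, and using it once gives $\Psi$:
\begin{equation}
\label{round}
F^\alpha=c^4Z^\alpha,\qquad G=0,\qquad \Psi_{\alpha\beta}=\tfrac12c^4\bigl[(\hat n+2)\delta_{\alpha\beta}-\ad_\alpha a_\beta\bigr].
\end{equation}
The squared radius is $\Phi_{\alpha\alpha}=c^2(n+3)\equiv r^2$. For $N=d_n$ and $X=0$ the potential becomes
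\begin{equation}
\label{radial}
U=\frac{N}{2R}\,r^2\Bigl(\frac\mu6-\frac{g_5r^4}{(n+3)^2}\Bigr)^2 .
\end{equation}
In the conventions of \cite{LR,LR3}, where $T_5=1/8\pi^3$ and the light-like radius is half of ours, this is the 5-sphere Hamiltonian of those papers with $n^2+3n$ replaced by $(n+3)^2$. The two agree at large $N$.

Now let $N=\sum_sd_{n_s}$ with $n_s\ge0$, and set
\begin{equation}
\label{vac}
X^i=0,\qquad Z^\alpha=c_0\bigoplus_s\ad_\alpha\big|_{\cF_{n_s}},\qquad c_0^4=\frac{\mu}{6g_5}.
\end{equation}
The image fits in $\cW$ because $d_{n+1}\le3d_n$. By (\ref{round}) every square in (\ref{model}) vanishes, so this is an absolute minimum of the energy. The $s$-th sphere carries momentum $p_s^+=d_{n_s}/R$ and has radius
\begin{equation}
r_s^4=\frac{\mu p_s^+}{6\pi^3T_5}\,\frac{(n_s+3)^2}{(n_s+1)(n_s+2)} .
\end{equation}
Each large sphere therefore obeys (\ref{rM5}) with its own momentum.

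These vacua exist for all $N$. Indeed, by Gauss's theorem on triangular numbers, at most three spheres are needed. One may also add to $\cV$ a summand on which $Z=0$ and $X^i=\mu J^i/3g_2$, with $J^i$ any representation of $SU(2)$. The energy still vanishes, so concentric membranes and five-branes coexist as classical vacua.

\subsection{The fluctuation spectrum}

We expand around (\ref{vac}), writing $Z^\alpha=c_0(\ad_\alpha+\xi^\alpha)$. For each unused direction of $\cW$ we add a label $n_s=-1$, with $\cF_{-1}=0$, so that $\cV=\bigoplus\cF_{n_s}$ and $\cW=\bigoplus\cF_{n_s+1}$. Matrices split into blocks, one for each ordered pair of summands. In the block with labels $(n,n')$ we have $\xi^\alpha:\cF_{n'}\to\cF_{n+1}$, and we put
\begin{equation}
Q=n-n',\qquad S=n+n' .
\end{equation}

Let $\cH_{p,q}$ be the space of normal ordered polynomials of degree $p$ in $\ad$ and degree $q$ in $a$, with traceless coefficients. It is the $U(3)$ representation of highest weight $(p,0,-q)$, and corresponds to harmonics of degree $l=p+q$ on $S^5$. The standard decomposition of a product of symmetric tensors reads
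\begin{equation}
{\rm Hom}(\cF_{n'},\cF_n)=\bigoplus\cH_{p,q},\qquad p-q=Q,\quad p\ge0,\quad 0\le q\le n' .
\end{equation}
Thus $l=|Q|,|Q|+2,\dots,S$. Elements with $q>n'$ vanish on $\cF_{n'}$. For $h\in\cH_{p,q}$, normal ordering and tracelessness give
\begin{equation}
\label{ladder}
\ad_\alpha h\,a_\alpha=h\,(\hat n-q),\qquad a_\alpha h\,\ad_\alpha=(\hat n+3+q)\,h .
\end{equation}

The fields $X^i$ decouple from $\xi$ at quadratic order. The $U(3)$ Casimir gives $\|[\ad_\alpha a_\beta,h]\|^2=(p^2+q^2+2l)\|h\|^2$, while $[\hat n,h]=Qh$. From (\ref{round}),
\begin{equation}
\label{Xgrad}
8\,\|[\Psi,h]\|^2=2c^8\,(Q^2+p^2+q^2+2l)\|h\|^2=c^8\bigl[l(l+4)+3Q^2\bigr]\|h\|^2 .
\end{equation}
Setting $c=c_0$ and adding the mass term, we get $\lambda_X^2=(l+2)^2+3Q^2$.

For $\xi$, eliminating the gauge fields projects the velocity orthogonally to the gauge orbit. The values of $\lambda^2$ are then the eigenvalues, on that orthogonal complement, of the quadratic form
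\begin{equation}
\label{form}
\|M\xi\|^2+\tfrac12\|\delta G\|^2 ,
\end{equation}
where $M\xi$ and $\delta G$ are the linearizations of $F-Z$ and $G$ at $Z=\ad$. The real-linear map $M$ is the Hessian of (\ref{W}) at a critical point. It is therefore symmetric, and it annihilates the gauge directions.

We introduce two operators. The first acts on pairs $f=(f_\cV,f_\cW)$ of complex square matrices:
\begin{equation}
(\Lambda f)^\alpha=f_\cW\,\ad_\alpha-\ad_\alpha f_\cV,\qquad
K\xi=\epsilon_{\alpha\beta\gamma}\,\ad_\alpha\xi^\beta\ad_\gamma:\ \cF_{n'-1}\to\cF_{n+2}.
\end{equation}
They satisfy $K\Lambda=0$, and the gauge directions are the $\Lambda f$ with $f$ anti-Hermitian. Their adjoints are
\begin{equation}
\Lambda^\dagger\xi=(-u,w),\quad u=a_\alpha\xi^\alpha,\quad w=\xi^\alpha a_\alpha,\qquad
(K^\dagger g)^\beta=\epsilon_{\alpha\beta\gamma}\,a_\alpha g\,a_\gamma .
\end{equation}

The variation of (\ref{bracket}) has five terms. Four of them are reduced by (\ref{key}). In the one with $\xi$ in the middle we commute once on each side:
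\begin{equation}
\epsilon_{\alpha\beta\gamma}\ad_\alpha a_\rho\xi^\beta a_\tau\ad_\gamma
=a_\rho(K\xi)a_\tau+\epsilon_{\alpha\beta\tau}\ad_\alpha a_\rho\xi^\beta-\epsilon_{\alpha\beta\rho}\xi^\alpha\ad_\beta a_\tau .
\end{equation}
Their sum is
\begin{equation}
\delta B_{\rho\tau}=\epsilon_{\rho\tau\alpha}\xi^\alpha+a_\rho(K\xi)a_\tau
+\Bigl[\epsilon_{\alpha\beta\tau}\bigl(\xi^\alpha\ad_\beta a_\rho+\ad_\alpha a_\rho\xi^\beta+\ad_\alpha\bar\xi_\rho\ad_\beta\bigr)-(\rho\leftrightarrow\tau)\Bigr].
\end{equation}
Taking the antisymmetric and symmetric parts, we find
\begin{equation}
\label{M}
M\xi=-Q\,\xi-\Lambda(u+u^\dagger,\,w+w^\dagger)-\tfrac12K^\dagger K\xi,\qquad
\delta G_{\rho\tau}=a_{(\rho}(K\xi)a_{\tau)} ,
\end{equation}
where $Q$ multiplies each block by its own value.

We claim that the images of $\Lambda$ and $K^\dagger$, which are orthogonal, span all fluctuations. By $U(3)$ covariance the kernels of these maps can be found one harmonic at a time. For $f=(b_1h,b_2h)$ and $\xi=\Lambda f$, equation (\ref{ladder}) gives
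\begin{equation}
\label{uw}
u=\bigl[(n+3+q)b_2-(n+3)b_1\bigr]h,\qquad w=\bigl[(n'+1)b_2-(n'+1-q)b_1\bigr]h .
\end{equation}
For $q\le n'$ the system $u=w=0$ has determinant $q(p+2)$ up to sign, and at $q=0$ its solution is $b_1=b_2$. For $q=n'+1$ only $b_2$ is present, and $w=qb_2h$. Conversely, an $h$ with $q=0$ commutes with $\ad$. Hence $\ker\Lambda$ consists of the pairs $(h,h)$ with $h\in\cH_{Q,0}$.

Next take $g\in\cH_{p,q}$, now with $p-q=Q+3$ and $q\le n'-1$. Then
\begin{align}
KK^\dagger g&=\hat n\,g\,(\hat n+2)-\ad_\alpha(a_\gamma g\,\ad_\gamma)a_\alpha\nonumber\\
&=\bigl[(n+2)(n'+1)-(n+4+q)(n'-1-q)\bigr]g=\kappa\,g,\qquad \kappa=p(q+2).
\label{kappa}
\end{align}
So $\ker K^\dagger=\cH_{0,-Q-3}$. A space with a negative label is zero, and the dimensions of the two kernels add up to $(Q+1)(Q+2)/2$ for every integer $Q$. The claim follows from the polynomial identity
\begin{equation}
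3d_{n'}d_{n+1}=d_nd_{n'}+d_{n+1}d_{n'+1}+d_{n'-1}d_{n+2}-\tfrac12(Q+1)(Q+2).
\end{equation}
By (\ref{M}), $M$ preserves both images and $\delta G$ vanishes on the first. We can therefore diagonalize (\ref{form}) on each of them separately.

On the image of $\Lambda$ we work modulo gauge directions and take $f$ Hermitian. Then $Qf$ is anti-Hermitian, so the first term of $M\xi$ is pure gauge, and $M$ acts as $f\mapsto-(u+u^\dagger,w+w^\dagger)$. Here
\begin{equation}
u+u^\dagger=2a_\alpha f_\cW\ad_\alpha-(S+6)f_\cV,\qquad
w+w^\dagger=(S+2)f_\cW-2\ad_\alpha f_\cV a_\alpha .
\end{equation}
On a harmonic of degree $l\le S$ this map is
\begin{equation}
\label{two}
\begin{pmatrix}b_1\\ b_2\end{pmatrix}\mapsto
\begin{pmatrix}S+6&-(S+6+l)\\ S+2-l&-(S+2)\end{pmatrix}
\begin{pmatrix}b_1\\ b_2\end{pmatrix}.
\end{equation}
The vector $(1,1)$ has eigenvalue $-l$. The trace is $4$, so the other eigenvalue is $l+4$. Neither depends on the size of the matrices. For $l=S+2$ only $b_2$ is present, and the eigenvalue is again $-l$. Finally, $\Lambda f$ is pure gauge exactly when $f$ is the Hermitian part of an element of $\ker\Lambda$. This removes the eigenvalue $-l$ when $pq=0$, that is, for $l=|Q|$.

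On the image of $K^\dagger$ we have $u=w=0$, so $M=-(Q+\kappa/2)$. For $g=K\xi$ we have $\|g\|^2=\kappa\|\xi\|^2$ and $\|a_\rho g\,a_\tau\|^2=(n+2)(n'+2)\|g\|^2$. The antisymmetric part contributes $\frac12\|K^\dagger g\|^2=\frac\kappa2\|g\|^2$ to this last norm, and the rest is $\|\delta G\|^2$. Hence (\ref{form}) has the eigenvalue
\begin{equation}
\lambda_K^2=\Bigl(Q+\frac\kappa2\Bigr)^2+\frac\kappa2\Bigl[(n+2)(n'+2)-\frac\kappa2\Bigr].
\end{equation}

Altogether, each ordered pair of summands contributes the frequencies $\mu\lambda/6$ with
\begin{equation}
\label{spectrum}
\begin{array}{ll}
\lambda_+=l+4, & l=|Q|,|Q|+2,\dots,S,\\[3pt]
\lambda_-=l, & l=|Q|+2,|Q|+4,\dots,S+2,\\[3pt]
\lambda_X^2=(l+2)^2+3Q^2, & l=|Q|,|Q|+2,\dots,S,\\[3pt]
\lambda_K^2=Q^2+\frac12p(q+2)(nn'+4n+4),\quad & p=q+Q+3\ge1,\quad 0\le q\le n'-1 .
\end{array}
\end{equation}
The four lines contain respectively one, one, three and two real modes for each state of the corresponding $\cH_{p,q}$. The last line is manifestly positive for $n\ge0$. For $n=-1$ its only entry is $(p,q)=(1,n'-1)$, with $\lambda_K^2=d_{n'}$. All frequencies are thus positive, and every vacuum (\ref{vac}) is isolated up to gauge transformations.

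For a single sphere, $N=d_n$, the first three lines come only from the block $(n,n)$. They give the representations $(k,k)$ with
\begin{equation}
\lambda_+=2k+4,\quad\lambda_X=2k+2\quad(0\le k\le n),\qquad \lambda_-=2k\quad(1\le k\le n+1).
\end{equation}
These are the invariant modes in (\ref{specM5}), with the same frequencies and multiplicities, cut off at $k\simeq\sqrt{2N}$. The remaining modes have $\lambda_K^2=\frac12(n+2)^2(q+2)(q+3)$ or $\lambda_K^2=N$. In both cases $\lambda_K\ge\sqrt N$.

\subsection{Five-branes of arbitrary shape}

Let $\Sigma=\{r(e)\,e:\ e\in S^5\}$, where $r$ is any smooth positive invariant function. Let $d\sigma$ be any smooth positive invariant volume form on $\Sigma$ of total mass one. We shall construct matrices with $N=d_n$ whose potential energy tends to (\ref{UM5}) as $n\to\infty$ at fixed $p^+$.

The surface $\Sigma$ is the unit circle bundle of a Hermitian metric on the tautological bundle $\cO(-1)$ over $CP^2$. This fixes a metric and a Chern connection $\nabla$ on each $\cO(j)$. Sections of $\cO(j)$ are functions of charge $j$ on $\Sigma$, and the $z^\alpha$ are holomorphic sections of $\cO(1)$.

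The momentum density gives only a volume form on $CP^2$, whereas a matrix regularization needs a symplectic form. We obtain one from Yau's theorem \cite{Yau}: on a compact K\"ahler surface, each K\"ahler class contains a unique K\"ahler form whose square is a prescribed smooth volume form of the right total mass. There is thus a K\"ahler form $\omega\in c_1(\cO(1))$ with
\begin{equation}
\label{yau}
d\sigma=\frac{d\chi}{2\pi}\wedge\omega^2 .
\end{equation}
Let $\mathcal L$ be a second copy of $\cO(1)$, with a metric whose Chern form is $\omega$. Locally we write $\omega=\frac{i}{2\pi}\sum_{j=1}^2\theta^j\wedge\bar\theta^j$, and denote by $\nabla_j,\nabla_{\bar\jmath}$ the derivatives along the dual frame.

We use the following form of Theorems 0.1 and 0.3 of \cite{MM}. Let $E$ be a Hermitian holomorphic vector bundle, and give $H^0(\mathcal L^n\otimes E)$ the $L^2$ product with measure $\omega^2/2$. For a smooth endomorphism $f$ of $E$, let $T(f)$ be multiplication by $f$ followed by orthogonal projection onto this space. Then
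\begin{equation}
\label{toeplitz}
T(f)T(g)=T(fg)-\frac1n\,T\Bigl(\sum_j\nabla_jf\,\nabla_{\bar\jmath}\,g\Bigr)+O(n^{-2}),\qquad
\Tr\,T(f)=\frac{n^2}{2}\int{\rm tr}f\ \omega^2+O(n),
\end{equation}
with the first error measured in operator norm.

Take $E=\cO(-1)\oplus\cO\oplus\cO(1)$. The three spaces of sections are the homogeneous polynomials of degrees $n-1$, $n$ and $n+1$. Let $Z^\alpha=T(z^\alpha)$ be multiplication by $z^\alpha$, from each space to the next. Our configuration is $X=0$ together with the second of these two maps: $\cV$ is the space of degree $n$, and the space of degree $n+1$ is embedded isometrically in $\cW$. By (\ref{toeplitz}), its moments tend to those of the five-brane:
\begin{equation}
\frac1N\Tr\,\Phi_{\alpha_1\beta_1}\cdots\Phi_{\alpha_k\beta_k}
=\int d\sigma\,\bar z^{\alpha_1}z^{\beta_1}\cdots\bar z^{\alpha_k}z^{\beta_k}+O(n^{-1}).
\end{equation}

The space of degree $n-1$ serves only to define the commutator $C_{\rho\beta}=\bar Z_\rho Z^\beta-Z^\beta\bar Z_\rho$ on $\cV$. In (\ref{bracket}) we move first $\bar Z_\tau$ and then $\bar Z_\rho$ one step to the right. Multiplication operators commute, so the terms with two adjacent $Z$'s drop out. We are left with the exact identity
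\begin{equation}
\label{BCC}
B_{\rho\tau}=\epsilon_{\alpha\beta\gamma}Z^\alpha C_{\rho\beta}C_{\tau\gamma}.
\end{equation}
Put $v_j=\nabla_jz\in\C^3$. Since $z$ is holomorphic, (\ref{toeplitz}) gives $C_{\rho\beta}=n^{-1}T(\sum_jv_j^\beta\bar v_j^\rho)+O(n^{-2})$. The leading symbol of $n^2B_{\rho\tau}$ is therefore $\det(z,v_1,v_2)(\bar v_1^\rho\bar v_2^\tau-\bar v_2^\rho\bar v_1^\tau)$. It is antisymmetric, and so
\begin{equation}
\label{Fsymbol}
F=n^{-2}\,T(\Delta\,m)+O(n^{-3}),\qquad G=O(n^{-3}),\qquad
\Delta=\det(z,v_1,v_2),\quad m=\overline{v_1\times v_2}.
\end{equation}

It remains to identify $\Delta\,m$. At a point $z\in\Sigma$, the horizontal lift of a real tangent vector $Y$ of $CP^2$ is the vector $\nabla_Yz\in\C^3$. Hence the frame dual to ${\rm Re}\,\theta^j,{\rm Im}\,\theta^j$ lifts to $v_j,iv_j$. Adding $\partial_\chi=iz$ gives a frame of $\Sigma$, on which (\ref{yau}) takes the value $\frac1{2\pi}\cdot\frac2{\pi^2}=\pi^{-3}$.

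The first four vectors span a complex plane and have Euclidean volume $|m|^2$. The vector $m$ is Hermitian orthogonal to that plane, and $m^\dagger z=\Delta$. The component of $iz$ orthogonal to the plane thus has length $|\Delta|/|m|$, and we obtain $\cJ=\pi^3|m||\Delta|$.

The unit normal $\nu$ is orthogonal to the plane, so it is a complex multiple of $m$. It is also orthogonal to $iz$ and points outwards, so $\nu^\dagger z$ is real and positive. This fixes $\nu=\Delta\,m/(|\Delta||m|)$, and hence
\begin{equation}
\pi^3\Delta\,m=\cJ\nu .
\end{equation}
The matrix bracket therefore tends to the Nambu bracket.

Since $g_5=2\pi^3T_5N/p^+$ and $2N=n^2+O(n)$, equation (\ref{Fsymbol}) now reads
\begin{equation}
g_5F-\frac\mu6Z=T\Bigl(\frac{T_5}{p^+}\cJ\nu-\frac\mu6z\Bigr)+O(n^{-1}),\qquad g_5G=O(n^{-1}).
\end{equation}
We insert this in (\ref{model}), with $1/R=p^+/N$, and evaluate the traces with (\ref{toeplitz}). The result is
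\begin{equation}
\label{limit}
U=U_{\rm M5}+O(N^{-1/2}),\qquad U_6=-\mu T_5\,{\rm Vol}+O(N^{-1/2}),
\end{equation}
with constants that depend on $\Sigma$ and $d\sigma$. The matrix and five-brane potentials thus agree for every such shape and momentum density, however far from the round sphere. The coupling $g_5$ is already determined by the radius (\ref{rM5}), so no parameter has been adjusted to obtain (\ref{limit}) or the frequencies $\lambda_\pm$.

\subsection{Relation to the $\mathcal A_6$ Matrix model}

For $N=1$ the three columns $Z^\alpha$ form a complex $3\times3$ matrix $Z$. The $\Phi_{\alpha\beta}$ are numbers, so $G=0$ and $X^i$ is a free oscillator. Regard $Z$ as a real $6\times6$ matrix $Z_\R$, with $\det Z_\R=|\det Z|^2$. For invertible $Z$ we have $F=|\det Z|^2(Z^\dagger)^{-1}$, so $F_\R$ is the cofactor matrix of $Z_\R$. By continuity this holds for all $Z$.

In the massive $\mathcal A_6$ model \cite{Montella} the $\R^6$ scalars form a real $6\times6$ matrix, with one internal and one target index. With the other fields set to zero, their potential is proportional to $\|{\rm cof}\,Z_\R-\mu Z_\R\|^2$. Now impose invariance under the $U(1)$ that rotates both indices by the same phase. This removes the fermions. It also removes the tensor and the interacting $\R^3$ scalars, which are odd under $\chi=\pi$. What remains is the complex-linear matrices $Z_\R$, a $U(3)$ gauge field and the centre of mass in $\R^3$. After rescaling the fields and the action, this is (\ref{model}) at $N=1$. Within the invariant sector, our model is therefore an extension to all $N$ of the kind asked for in \cite{ABR}.

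We have not obtained a supersymmetric, $SO(6)$ covariant extension, and (\ref{model}) is justified by its agreement with the five-brane rather than derived from the action for coincident gravitons. The two-form is absent. Away from round spheres we have matched only the potential at $x=0$, and not the kinetic term or the coupling to $x^i$. The vacua of subsection 3.2 are also not the only ones: $Z^\alpha=c_0\,a_\alpha:\cF_{n+1}\to\cF_n$ solves the same equations and gives the conjugate fuzzy $CP^2$, which appears in \cite{LR,LR3} as well. A supersymmetric completion would have to include modes charged along the fibre, because the invariant sector contains no fermions.

\end{document}
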